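\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the optimal approximation rate\\
for complex-valued neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shallow complex-valued neural networks (CVNNs) with $m$ neurons approximate
$C^k$-functions of $n$ complex variables with error $O(m^{-k/(2n)})$, provided
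the activation function is smooth and non-polyharmonic on some open set. This
theorem is due to Geuchen and Voigtlaender. We give a short, self-contained
proof of the full statement: the hidden layer is fixed in advance, the output
weights are linear and uniformly continuous in the target function, and the
constant is independent of the activation function. The key observation is that
the Taylor polynomials of single neurons span all polynomials up to the order of
the expansion. It then suffices to select a basis and to rescale the input.
As a by-product, the polynomials below a given total degree are approximated
with exactly as many neurons as their space has dimensions.
\end{abstract}

\section{Introduction}

Neural networks with complex weights are a natural model for data that carry a
phase, such as magnetic resonance or radar signals. Their approximation theory
differs from that of real networks already at the qualitative level. For a
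single hidden layer, the activation functions that fail to be universal are not
just the polynomials but all polyharmonic functions \cite{V}.

The quantitative counterpart of this fact is the main result of Geuchen and
Voigtlaender \cite[Theorem~3.2]{GV}. If the activation function is smooth and
non-polyharmonic on a non-empty open set, then $m$ neurons approximate
$C^k$-functions on a cube in $\CC^n$ with error $O(m^{-k/(2n)})$. They also show,
building on \cite{DHM}, that no method with continuously selected parameters has
a better rate. Their proof of the upper bound first replaces the target function
by a polynomial. It then writes each monomial as a derivative of a neuron with
respect to the weights, and discretizes these derivatives on a common grid.

The present paper gives a simpler proof, in which no derivative is discretized.
The space $\PP_d$ of polynomials of degree less than $d$ is spanned by Taylor
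polynomials of neurons. Like any spanning set, these contain a basis, and so we
obtain $\dim\PP_d$ neurons without having to locate or count them. Shrinking
their weights makes the Taylor remainders negligible. The passage from
$C^k$-functions to polynomials is a single convolution, for which we also give
the proof. Beyond linear algebra, we use only Taylor's theorem and textbook
properties of Fourier series and of the Fourier transform.
Table~\ref{tab} compares the two arguments.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.2\linewidth}|
                >{\raggedright\arraybackslash}p{0.38\linewidth}|
                >{\raggedright\arraybackslash}p{0.3\linewidth}}
Step & Proof in \cite{GV} & Proof given here\\ \hline
Use of the hypothesis &
Baire's theorem yields a point where many derivatives are non-zero at once &
Each derivative is non-zero somewhere\\ \hline
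Polynomials by networks &
Multivariate divided differences, Hermite--Genocchi formula, mean value theorem &
Select a basis and rescale\\ \hline
$C^k$-functions by polynomials &
De la Vall\'ee Poussin kernels and a quoted multivariate Jackson theorem &
One convolution and Taylor's theorem\\ \hline
Combining the steps &
An $\ell^1$-estimate for Chebyshev coefficients &
Compose two linear maps
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab}
\end{table}

\subsection{Related Work}

\textbf{Real-valued neural networks.}
The real version of the theorem is due to Mhaskar \cite{M}; see also
\cite[Theorem~6.8]{P}. We keep his plan of passing through polynomials by means
of a linear operator. Our operator is a smooth version of the classical
de la Vall\'ee Poussin means, and we claim no novelty for the resulting form of
Jackson's theorem, Lemma~\ref{lem:jackson}. See \cite{L} for the classical
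theory.

The closest predecessor of our treatment of polynomials is the work of Rolnick
and Tegmark \cite{RT}. Their Proposition~3.3 turns Taylor approximation of a
homogeneous polynomial into uniform approximation by rescaling the input, and we
use the same device. It is also an instance of the limit at the origin of a
function space, studied by de Boor and Ron \cite{BR}. Proposition~4.5 of
\cite{RT} obtains a basis of Taylor polynomials of neurons in one real variable,
from a Vandermonde matrix and under the assumption that the Taylor coefficients
of the activation function are non-zero. Chong \cite{C} shows, using generalized
Vandermonde matrices and Wronskians, that $\binom{n+d}{d}$ real neurons suffice
for polynomials of degree at most $d$ on $\RR^n$.

\medskip\noindent
\textbf{Complex-valued neural networks.}
The link between polyharmonicity, mixed Wirtinger derivatives and monomials in
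$z$ and $\overline z$ comes from Voigtlaender's universal approximation theorem
\cite{V} and is used in \cite{GV}. Elementary proofs of qualitative results for
analytic activation functions appear in \cite{PW}. The polynomial approximation
result of \cite{GV} is applied to deep narrow networks in \cite{GJM}. For a
specially constructed activation function, and without continuity of the weight
selection, a faster rate is obtained in \cite{GSSV}. We are not aware of a proof
of \cite[Theorem~3.2]{GV} other than the original one.

Our contribution is the spanning argument in Appendix~\ref{app:poly} and the
short proof that results from it. Weights and biases vary together in that
argument. Hence different monomials may rely on different biases at no cost in
neurons, and neither a common bias nor a special set of weights has to be found.

\section{Preliminaries}

\textbf{Shallow complex-valued neural networks.}
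We follow the notation of \cite{GV}. Given $\phi:\CC\to\CC$, the set
$\FF^\phi_{n,m}$ of \emph{first layers} consists of the maps
\[
  \Phi:\CC^n\to\CC^m,\qquad
  \Phi(z)=\bigl(\phi(w_j^Tz+b_j)\bigr)_{j=1}^m,
  \qquad w_j\in\CC^n,\ b_j\in\CC.
\]
A shallow network with $m$ neurons is a function $\sigma^T\Phi$ with
$\sigma\in\CC^m$.

\medskip\noindent
\textbf{Approximation.}
We identify $\Omega_n=[-1,1]^n+i[-1,1]^n$ with $[-1,1]^{2n}$. Functions are
complex-valued, and smoothness refers to the real coordinates. We write
$\|\cdot\|_\infty$ for the supremum norm on $\Omega_n$, $D^\gamma$ for real
partial derivatives, and
$\|f\|_{C^k}=\max_{|\gamma|\le k}\|D^\gamma f\|_\infty$.

For $d\in\NN=\{1,2,\dots\}$, let $\PP_d$ be the complex vector space of
polynomials of total degree \emph{less than} $d$ in the $2n$ real coordinates.
The monomials $z^\alpha\overline z^\beta$ with $\alpha,\beta\in\NN_0^n$ and
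$|\alpha|+|\beta|<d$ form a basis. Each of their $2n$ exponents lies in
$\{0,\dots,d-1\}$, so
\begin{equation}\label{eq:dim}
  \dim\PP_d\le d^{2n}.
\end{equation}

\medskip\noindent
\textbf{Wirtinger calculus and polyharmonic functions.}
Put $\partial=\frac12(\partial_x-i\partial_y)$ and
$\dbar=\frac12(\partial_x+i\partial_y)$, acting coordinatewise on $\CC^n$. These
operators commute, and they differentiate monomials as if $z$ and $\overline z$
were independent variables. For $g$ smooth near $0\in\CC^n$, Taylor's theorem
therefore reads
\begin{equation}\label{eq:taylor}
  g(z)=\sum_{|\alpha|+|\beta|<d}
  \frac{\partial^\alpha\dbar^\beta g(0)}{\alpha!\,\beta!}\,
  z^\alpha\overline z^\beta+O(|z|^d)\qquad(z\to0).
\end{equation}
A smooth function $\phi$ on an open set $U\subseteq\CC$ is \emph{polyharmonic}
if $\Delta^r\phi\equiv0$ on $U$ for some $r\in\NN_0$, where
$\Delta=4\partial\dbar$. The hypothesis on the activation function enters only
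through the next observation.

\begin{lemma}\label{lem:nonzero}
If $\phi$ is smooth and non-polyharmonic on $U$, then no derivative
$\partial^j\dbar^\ell\phi$ with $j,\ell\in\NN_0$ vanishes identically on $U$.
\end{lemma}

\begin{proof}
Otherwise
$\Delta^{j+\ell}\phi=4^{j+\ell}\,\partial^\ell\dbar^j(\partial^j\dbar^\ell\phi)\equiv0$
on $U$.
\end{proof}

\section{Main results}

We state two theorems, each followed by the idea of its proof. The complete
proofs are in Appendices~\ref{app:poly} and~\ref{app:ck}. The first theorem
concerns polynomials.

\begin{theorem}\label{thm:poly}
Let $\phi:\CC\to\CC$ be smooth and non-polyharmonic on a non-empty open set $U$.
Let $n,d\in\NN$, $\eps>0$ and $N=\dim\PP_d$. Then there are
$\Phi\in\FF^\phi_{n,N}$ and a linear map $A:\PP_d\to\CC^N$ such that
\[
  \|p-(Ap)^T\Phi\|_\infty\le\eps\,\|p\|_\infty
  \qquad\text{for all }p\in\PP_d.
\]
\end{theorem}

\begin{proof}[Sketch of proof]
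By Lemma~\ref{lem:nonzero}, no non-zero functional on $\PP_d$ annihilates the
Taylor polynomials of all neurons. So there are $N$ neurons whose Taylor
polynomials form a basis. Every monomial $q$ of degree $r<d$ is then matched up
to $O(|z|^d)$ by a combination $G$ of these neurons, and
$t^{-r}G(tz)\to q(z)$ as $t\searrow0$. See Appendix~\ref{app:poly}.
\end{proof}

The second theorem is \cite[Theorem~3.2]{GV}, with the small addition that one
construction serves all values of $k$.

\begin{theorem}\label{thm:main}
There are constants $c(n,k)>0$, for $n,k\in\NN$, such that the following holds.
Let $\phi:\CC\to\CC$ be smooth and non-polyharmonic on a non-empty open set, and
let $n,m\in\NN$. Then there are $\Phi\in\FF^\phi_{n,m}$ and a linear map
$\sigma:C(\Omega_n)\to\CC^m$, continuous with respect to $\|\cdot\|_\infty$,
such that
\[
  \|f-\sigma(f)^T\Phi\|_\infty\le c(n,k)\,m^{-k/(2n)}\,\|f\|_{C^k}
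  \qquad\text{for all }k\in\NN\text{ and }f\in C^k(\Omega_n).
\]
\end{theorem}

\begin{proof}[Sketch of proof]
Take $d=\lfloor m^{1/(2n)}\rfloor$. A convolution gives a bounded linear
operator $L:C(\Omega_n)\to\PP_d$ with error $O(d^{-k})$ on $C^k$-functions.
With $A$ from Theorem~\ref{thm:poly}, put $\sigma=A\circ L$.
See Appendix~\ref{app:ck}.
\end{proof}

\begin{remark}
The number of neurons in Theorem~\ref{thm:poly} cannot be lowered, because the
estimate forces $A$ to be injective when $\eps<1$. The theorem also implies
\cite[Theorem~3.1]{GV}, which uses $(4M+1)^{2n}$ neurons for bounded sets of
polynomials of degree at most $M\ge1$ in each $z_j$ and $\overline{z_j}$. These
polynomials lie in $\PP_{2nM+1}$, whose dimension is $\binom{2n(M+1)}{2n}$. This
number is at most $4^{2n}$ for $M=1$, and at most
$(e(M+1))^{2n}\le(4M+1)^{2n}$ for $M\ge2$.
\end{remark}

\section{Limitations}

Our proof does not say which neurons form a basis, whereas \cite{GV} places the
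weights on an explicit grid with a common bias. In both constructions the output
weights may be very large, so neither gives a numerically stable method. We also
do not track the size of $c(n,k)$. The estimate for this constant and the lower
bounds are separate results of \cite{GV}, which we do not reprove.

\section{Conclusion}

The optimal rate for shallow CVNNs rests on two facts. Polynomials of degree
less than $d$ approximate $C^k$-functions with error $O(d^{-k})$, and they are
limits of networks with $\dim\PP_d\le d^{2n}$ neurons. The second fact, the only
one that involves the activation function, follows by extracting a basis from a
spanning set.

\appendix

\section{Postponed proof for polynomials}\label{app:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\emph{Selecting a basis.}
For $w\in\CC^n$ and $b\in U$, the neuron $z\mapsto\phi(w^Tz+b)$ is smooth near
$0$. By the chain rule, each Wirtinger derivative in $z_j$ produces a factor
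$w_j$, and each one in $\overline{z_j}$ a factor $\overline{w_j}$. The Taylor
polynomial of the neuron in \eqref{eq:taylor} is therefore
\[
  T_{w,b}(z)=\sum_{|\alpha|+|\beta|<d}
  \frac{\partial^{|\alpha|}\dbar^{|\beta|}\phi(b)}{\alpha!\,\beta!}\,
  w^\alpha\overline w^\beta\,z^\alpha\overline z^\beta .
\]
Suppose that a linear functional $\Lambda$ on $\PP_d$ vanishes on all $T_{w,b}$.
For fixed $b$, the expression $\Lambda(T_{w,b})$ is a polynomial in $w$ and
$\overline w$ that vanishes identically. Its coefficients are zero, that is,
\[
  \partial^{|\alpha|}\dbar^{|\beta|}\phi(b)\cdot\Lambda(z^\alpha\overline z^\beta)=0
  \qquad\text{for all }b\in U\text{ and }|\alpha|+|\beta|<d.
\]
For each $(\alpha,\beta)$, Lemma~\ref{lem:nonzero} provides some $b$ for which
the first factor is non-zero. Hence $\Lambda=0$. The $T_{w,b}$ thus span
$\PP_d$, and we can select a basis $T_{w_1,b_1},\dots,T_{w_N,b_N}$ among them.

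\smallskip\noindent
\emph{Rescaling.}
For $t>0$ let
\[
  \Phi_t(z)=\bigl(\phi(t\,w_j^Tz+b_j)\bigr)_{j=1}^N,
  \qquad\text{so that}\quad
  \Phi_t\in\FF^\phi_{n,N}\quad\text{and}\quad\Phi_t(z)=\Phi_1(tz).
\]
Let $q=z^\alpha\overline z^\beta$ be a monomial of degree $r<d$, and let
$\lambda_q\in\CC^N$ be its coordinate vector in the selected basis. By
\eqref{eq:taylor} we have $\lambda_q^T\Phi_1(z)=q(z)+O(|z|^d)$ as $z\to0$. Put
$A_tq=t^{-r}\lambda_q$ and extend $A_t$ linearly to $\PP_d$. Since
$q(tz)=t^rq(z)$,
\[
  (A_tq)^T\Phi_t(z)=t^{-r}\lambda_q^T\Phi_1(tz)=q(z)+O(t^{d-r})
  \qquad(t\searrow0),
\]
uniformly for $z\in\Omega_n$. So the linear maps $p\mapsto p-(A_tp)^T\Phi_t$
tend to zero on a basis of the finite-dimensional space $\PP_d$, and hence in
operator norm. Take $\Phi=\Phi_t$ and $A=A_t$ with $t$ small enough.
\end{proof}

\section{Postponed proofs for $C^k$-functions}\label{app:ck}

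\subsection{A linear form of Jackson's theorem}

\begin{lemma}\label{lem:jackson}
For all $n,d\in\NN$ there is a linear map $L:C(\Omega_n)\to\PP_d$ with
$\|Lf\|_\infty\le C_n\|f\|_\infty$ and
\[
  \|f-Lf\|_\infty\le C_{n,k}\,d^{-k}\,\|f\|_{C^k}
  \qquad\text{for all }k\in\NN\text{ and }f\in C^k(\Omega_n).
\]
The constants depend only on their indices.
\end{lemma}

\begin{proof}
Put $s=2n$. Fix a smooth function $\chi$ on $\RR^s$ that is even in each
variable, equals $1$ near $0$, and vanishes for $|\xi_1|+\dots+|\xi_s|\ge1$. Let
$K$ be the Schwartz function with $\int K(y)e^{-i\xi\cdot y}\,dy=\chi(\xi)$.
Evaluating this identity and its derivatives at $\xi=0$ gives
\begin{equation}\label{eq:moments}
  \int K(y)\,dy=1,\qquad
  \int y^\gamma K(y)\,dy=0\quad\text{for }\gamma\ne0.
\end{equation}
For $\theta\in\RR^s$ write $\cos\theta=(\cos\theta_1,\dots,\cos\theta_s)$; these
points fill the cube $\Omega_n$. Given $f\in C(\Omega_n)$, define the continuous
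$2\pi$-periodic functions
\[
  g(\theta)=f(\cos\theta),\qquad
  G(\theta)=\int_{\RR^s}K(y)\,g(\theta-y/d)\,dy .
\]

By Fubini's theorem, the Fourier coefficients of $G$ are
$\chi(\nu/d)\,\widehat g(\nu)$ for $\nu\in\ZZ^s$. They vanish for
$|\nu_1|+\dots+|\nu_s|\ge d$, and they are even in each $\nu_j$. Hence $G$ is a
linear combination of the products $\prod_j\cos(\nu_j\theta_j)$ with
$\nu\in\NN_0^s$ and $|\nu|<d$. As $\cos(\ell x)$ is a polynomial of degree
$\ell$ in $\cos x$, there is a unique $Lf\in\PP_d$ with
$G(\theta)=(Lf)(\cos\theta)$. The map $L$ is linear, and
$\|Lf\|_\infty\le\|K\|_{L^1}\|f\|_\infty$.

Now let $f\in C^k(\Omega_n)$. By the chain rule, $g\in C^k(\RR^s)$, and its
derivatives of order $k$ are bounded by $\|f\|_{C^k}$ times a constant depending
only on $n$ and $k$. Taylor's theorem gives
\[
  g(\theta-y/d)=g(\theta)
  +\sum_{0<|\gamma|<k}\frac{D^\gamma g(\theta)}{\gamma!}\,(-y/d)^\gamma
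  +R(\theta,y),
  \qquad
  |R(\theta,y)|\le C'_{n,k}\,\frac{|y|^k}{d^k}\,\|f\|_{C^k}.
\]
Integrating against $K$ and using \eqref{eq:moments}, we obtain
\[
  |(Lf-f)(\cos\theta)|=|G(\theta)-g(\theta)|
  \le C'_{n,k}\,d^{-k}\,\|f\|_{C^k}\int|y|^k\,|K(y)|\,dy .
\]
The last integral is finite and depends only on $n$ and $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $d=\lfloor m^{1/(2n)}\rfloor$. Then $d\ge1$ and $d\ge\frac12m^{1/(2n)}$, and
\eqref{eq:dim} gives $\dim\PP_d\le m$. Take $L$ from Lemma~\ref{lem:jackson},
and take $\Phi$ and $A$ from Theorem~\ref{thm:poly} with $\eps=e^{-d}$. After
appending neurons with output weight zero, we may assume that
$\Phi\in\FF^\phi_{n,m}$ and that $A$ maps into $\CC^m$.

Put $\sigma=A\circ L$. This map is linear. It is continuous with respect to
$\|\cdot\|_\infty$, because $L$ is bounded and $\PP_d$ is finite-dimensional.
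For $f\in C^k(\Omega_n)$, the inequality $e^{-d}\le k!\,d^{-k}$ yields
\begin{align*}
  \|f-\sigma(f)^T\Phi\|_\infty
  &\le\|f-Lf\|_\infty+e^{-d}\,\|Lf\|_\infty\\
  &\le(C_{n,k}+k!\,C_n)\,d^{-k}\,\|f\|_{C^k}\\
  &\le2^k(C_{n,k}+k!\,C_n)\,m^{-k/(2n)}\,\|f\|_{C^k}.
\end{align*}
The constant $c(n,k)=2^k(C_{n,k}+k!\,C_n)$ depends on neither $\phi$ nor $m$.
\end{proof}

\end{document}
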